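\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Imag}{\mathop{\rm Im}}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The CKM phase $\alpha$ through $\pi\pi$ rescattering in $B\to\eta\pi\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the CKM phase $\alpha$ can be determined from a single
$\eta\pi\pi$ final state, with penguin amplitudes of any size and without a
resonance model. The $I=2$ amplitude is isolated by $\pi\pi$ unitarity at
threshold, so that no other decay mode has to be measured. We derive
(i) a sum rule for the time dependent Dalitz plot of
$B^0(t)\to\eta\pi^+\pi^-$, which needs no values for the $\pi\pi$ phase
shifts, and (ii) a closed formula for $e^{2i\alpha}$ in terms of the cusp in
$B^0(t)\to\eta\pi^0\pi^0$. Under explicit generic conditions, each mode fixes
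$\alpha$ modulo $\pi$. The sum rule also gives $\gamma-\beta_s$ from
$B_s\to K_S\pi^+\pi^-$ alone. The price is statistical: the samples required
are larger than those expected at Belle~II.
\end{abstract}

\section{Introduction}

The usual way to remove the penguin contribution from a measurement of
$\alpha$ is to isolate the $I=2$ amplitude, which QCD penguins cannot reach.
This is done with the isospin triangle in $B\to\pi\pi,\rho\rho$ \cite{gl},
and with the isospin pentagon \cite{lnqs} or the time dependent Dalitz plot
\cite{sq} in $B\to\rho\pi$. Together these modes fix $\alpha$ to a few
degrees \cite{charles}. Dighe and Kim \cite{dk} carried the same ideas over to
$B\to a_0\pi\to\eta\pi\pi$. Besides the pentagon, they proposed two analyses
that use one final state each: the Dalitz plot of $B^0(t)\to\eta\pi^+\pi^-$
and the time dependence of $B^0(t)\to\eta\pi^0\pi^0$.

These two analyses face serious obstacles. Laplace and Shelkov \cite{ls}
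pointed out that the $a_0^+$ and $a_0^-$ bands do not overlap inside the
Dalitz plot. Moreover, $a_0^0\pi^0$ and $a_0^\pm\pi^\mp$ lead to different
final states, unlike $\rho^0\pi^0$ and $\rho^\pm\pi^\mp$. The $I=2$ amplitude
therefore cannot be formed within one plot, and either mode alone gives
$\alpha$ only if the penguins are neglected. Ref.~\cite{ls} accordingly
returned to the five two body modes, and used naive factorization to reduce
the number of unknowns. Mirror solutions remain in that analysis, and a 10\%
nonfactorizable tree amplitude was found to bias $\alpha$ by $0.18$~rad.

In this article, we show that each of the two final states does determine
$\alpha$ by itself, once unitarity is used along with isospin. The reaction
$\pi^+\pi^-\leftrightarrow\pi^0\pi^0$ brings the amplitude of the unobserved
charge state into the observed one, with a square root dependence on the
$\pi\pi$ mass that no smooth production mechanism can imitate. We need no
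$a_0$ line shape, band overlap, factorization, flavor SU(3), charged $B$
decay or absolute branching fraction.

The threshold cusp itself is well known. Cabibbo \cite{cabibbo} used it to
measure the $\pi\pi$ scattering lengths in $K\to3\pi$, its field theory was
developed in \cite{cgkr}, and its sensitivity to the relative phase of the
charged and neutral amplitudes was noted in \cite{subthr}. In $B$ decays,
Heuser {\it et al.} \cite{heuser} recently showed that the $I=2$ $\pi\pi$
$S$ wave in $B^\pm\to K^\pm\pi^+\pi^-$ comes only from the $b\to u$ operator,
and that it is needed to describe the data. They model the production
amplitudes by first order polynomials and do not extract a weak phase. To our
knowledge, threshold unitarity has not been used before to eliminate the
penguins from the determination of a CKM phase.

\section{The isospin and unitarity relations}

Let $s$ be the squared mass of the pion pair. In the rest frame of the pair,
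let $k$ and $k_n$ be the momenta of a charged and of a neutral pion, so that
\begin{equation}
k_n^2=k^2+\kappa^2~,\qquad
\kappa=(m_{\pi^+}^2-m_{\pi^0}^2)^{1/2}=35.5~{\rm MeV}~.
\end{equation}
Let $z$ be the cosine of the angle between the $\pi^+$ (or a $\pi^0$) and
the $\eta$, and let $\av{\cdots}$ denote the average over $z$. At each point
$f$ of a Dalitz plot we define
\begin{equation}
A=A(B^0\to f)~,\qquad \bar A=-\frac qp\,A(\bar B^0\to f)~.
\end{equation}
The sign is convenient because $\eta\pi\pi$ is $CP$-odd when the pair is in
an even partial wave. With $|q/p|=1$ and $\Delta\Gamma=0$, and with the phase
space divided out, the rates for an initial $B^0$ or $\bar B^0$ are
\begin{equation}
\Gamma_\pm(t)\propto e^{-\Gamma t}
\left[\,W\pm D\cos(\Delta m t)\pm Y\sin(\Delta m t)\,\right]~,
\label{rate}
\end{equation}
where
\begin{equation}
W=|A|^2+|\bar A|^2~,\qquad D=|A|^2-|\bar A|^2~,\qquad
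X+iY=2\bar AA^*~.
\end{equation}
The quantity $X$ does not appear in (\ref{rate}), but it is known at each
point up to a sign, since $X^2=W^2-D^2-Y^2$.

Isospin alone puts no constraint on $\alpha$ in either mode. For any trial
angle $\phi$ with $\sin\phi\neq0$, the choice
\begin{equation}
T=\frac{\bar A-A}{2i\sin\phi}~,\qquad
P=\frac{e^{i\phi}A-e^{-i\phi}\bar A}{2i\sin\phi}
\label{reparam}
\end{equation}
gives $A=e^{-i\phi}T+P$ and $\bar A=e^{i\phi}T+P$ in the even waves, and one
is free to assign both $T$ and $P$ to $I=0$. The odd waves work in the same
way, with $\bar A\to-\bar A$ and $I=1$. This is the familiar
reparametrization invariance \cite{reparam}. It applies in particular to the
seven parameter fit of \cite{dk}.

Unitarity removes this freedom. We expand the amplitudes in Legendre
polynomials $L_l$,
\begin{equation}
A^{+-}=\sum_l\sqrt{2l+1}\,L_l(z)F_l^c~,\qquad
A^{00}=\sqrt2\sum_{l~{\rm even}}\sqrt{2l+1}\,L_l(z)F_l^n~.
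\end{equation}
Near threshold, only two pion states contribute to the discontinuity in $s$
\cite{kt,cgkr}. For even $l$, put $F_l=(F_l^c,F_l^n)^T$,
$Q={\rm diag}(k,k_n)$ and $f_l=Q^{-l}F_l$. Let $K_l(s)$ be the real symmetric
$K$ matrix of $\pi\pi$ scattering. The unitarity relation reads
\begin{equation}
(1-iK_lQ^{2l+1})\,f_l(s+i0)=(1+iK_lQ^{2l+1})\,f_l(s-i0)~.
\end{equation}
The left hand side thus defines a function $g_l$ without the $\pi\pi$ cut,
and
\begin{equation}
F_l=Q^l\,(1-iK_lQ^{2l+1})^{-1}g_l(s)~.
\label{unit}
\end{equation}
The odd waves obey the one channel form of this equation.

Our analysis rests on two assumptions:
\begin{itemize}
\item The ``sources'' $g_l(s)$ are analytic in a neighborhood of the
thresholds. Otherwise they are arbitrary {\it complex} functions, which
contain the $a_0$ tails, $\eta\pi$ rescattering and charm loops. We do not
assume that the phase of a decay amplitude equals a phase shift.
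\item The sources obey isospin symmetry, and the penguins have
$\Delta I=1/2$.
\end{itemize}
Photons are neglected. Corrections to these assumptions are discussed in the
last section.

Suppressing the index $l$, the second assumption gives for the even waves
\begin{gather}
g^c=g_0+g_2~,\qquad \sqrt2\,g^n=g_0-2g_2~,\nonumber\\
g_0=e^{-i\alpha}T_0+P~,\qquad g_2=e^{-i\alpha}T_2~.
\label{iso}
\end{gather}
The sources $\bar g_0,\bar g_2$ of $\bar A$ follow from $\alpha\to-\alpha$.
For the odd waves, $g_1=e^{-i\alpha}T_1+P_1$ and
$\bar g_1=-(e^{i\alpha}T_1+P_1)$. Unless stated otherwise, $T_0,T_2,P$ will
refer to the $S$ wave, and $T_1,P_1$ to the $P$ wave.

For the $S$ wave, Eq.~(\ref{unit}) is
\begin{align}
F^c&=\left[(1-ik_nK_{nn})\,g^c+ik_nK_{cn}\,g^n\right]/J~,\label{Fc}\\
F^n&=\left[(1-ikK_{cc})\,g^n+ikK_{cn}\,g^c\right]/J~,\label{Fn}\\
J&=(1-ikK_{cc})(1-ik_nK_{nn})+kk_nK_{cn}^2~.\nonumber
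\end{align}
In the isospin limit, $k_n=k$ and the matrices $K_l$ are diagonal in
isospin. Then
\begin{equation}
F_l^c=k^l(\Omega_0g_0+\Omega_2g_2)~~(l~{\rm even})~,\qquad
F_l^c=k^l\Omega_1g_1~~(l~{\rm odd})~,
\label{equal}
\end{equation}
with $\Omega_I=(1-ik^{2l+1}K_I)^{-1}$. At threshold, the $S$ wave $K_I$ are
the scattering lengths \cite{cgl}:
\begin{equation}
K_0\simeq0.220/m_\pi~,\qquad
\xi\equiv K_0-K_2=3K_{cn}/\sqrt2\simeq0.265/m_\pi~.
\end{equation}

\section{The time dependent Dalitz plot analysis of $\eta\pi^+\pi^-$}

We first work in the isospin limit, and restore the pion mass difference at
the end of this section. Consider the combination
\begin{equation}
\Pi(\phi)=\bar A-e^{2i\phi}A~,\qquad
|\Pi(\phi)|^2=W-X\cos2\phi-Y\sin2\phi~.
\label{Pi}
\end{equation}
At $\phi=\alpha$ the trees cancel in every even wave, which leaves
$(1-e^{2i\alpha})k^l\Omega_0P$. Every odd wave has $I=1$. Each partial wave
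of $\Pi(\alpha)$ therefore has a single isospin, and equals $k^l\Omega_I$
times an analytic function of $k^2$. The average over $z$ removes the
interference between different waves, and
$|\Omega_I|^2=(1+k^{4l+2}K_I^2)^{-1}$ is even in $k$. Hence
$\av{|\Pi(\alpha)|^2}$ is an even function of $k$, and we obtain the sum rule
\begin{equation}
\av{W}_{\rm odd}=\av{X}_{\rm odd}\cos2\alpha+\av{Y}_{\rm odd}\sin2\alpha~,
\label{sumrule}
\end{equation}
where the subscript denotes the part odd in $k$. It holds to all orders in
$k$, with all partial waves included, and it contains no hadronic parameter.

To see that the sum rule is not empty, we compute the odd parts. For two
$S$ waves $F=\Omega_0g_0+\Omega_2g_2$ and $H=\Omega_0h_0+\Omega_2h_2$,
\begin{equation}
(HF^*)_{\rm odd}=i\sigma\,(h_0g_2^*-h_2g_0^*)~,\qquad
\sigma=\Imag(\Omega_0\Omega_2^*)=\xi k+{\cal O}(k^3)~.
\label{odd}
\end{equation}
Inserting (\ref{iso}) gives the entries of Table~\ref{tab}, in which
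\begin{equation}
U=\Imag(T_2T_0^*)~,\qquad V=\Imag(T_2P^*)
\end{equation}
are functions of $k^2$. The odd waves contribute nothing to the odd parts,
and the $D$ wave starts at order $k^9$.

Let $w_j,x_j,y_j$ be the coefficients of $k^j$ in $\av W,\av X,\av Y$. From
the table, with $U$ and $V$ taken at threshold,
\begin{equation}
w_1-x_1\cos2\phi-y_1\sin2\phi
=8\xi\sin(\alpha-\phi)\left[U\sin(\alpha-\phi)-V\sin\phi\right]~.
\label{G1}
\end{equation}
The linear terms alone thus give $\alpha$ and one spurious root. The cubic
terms supply a second linear equation for $\cos2\alpha$ and $\sin2\alpha$,
and we find
\begin{equation}
\sin2\alpha=\frac{x_1w_3-x_3w_1}{x_1y_3-x_3y_1}~,\qquad
\cos2\alpha=\frac{w_1y_3-w_3y_1}{x_1y_3-x_3y_1}~.
\label{closed}
\end{equation}
The denominator is $\Imag[(x_1+iy_1)^*(x_3+iy_3)]$. The cubic term of
$\sigma$ drops out of it, so that (\ref{closed}) applies whenever
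\begin{equation}
x_1y_3-x_3y_1=16\,\xi^2\sin\alpha
\left(V\frac{dU}{dk^2}-U\frac{dV}{dk^2}\right)_{k=0}\neq0~.
\label{cond1}
\end{equation}

Since $X$ is analytic in $k$ and $z$ near threshold, $X^2$ fixes it up to one
overall sign. This sign cancels in $\sin2\alpha$ but not in $\cos2\alpha$,
which leaves the ambiguity $\alpha\to\pi/2-\alpha$. It can be resolved with
the interference between the $S$ and $P$ waves, in the spirit of the
measurement of the sign of $\cos2\beta$ in \cite{babar}. Put
$\psi=(A,\bar A)^T$. By (\ref{equal}),
\begin{equation}
\psi=\psi_0+k\psi_1+kz\,\psi_P+k^2(\psi_2+z^2\psi_D)+{\cal O}(k^3)~.
\label{psi}
\end{equation}
There is no $k^2z$ term, because $P$ wave rescattering starts at relative
order $k^3$. Writing $[\,\cdot\,,\cdot\,]$ for the determinant of two
columns and $T=T_0+T_2$, we have at threshold
\begin{align}
[\psi_0,\psi_1]&=2\xi\sin\alpha\;T_2P~,\nonumber\\
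[\psi_0,\psi_P]&=-2\sqrt3\left\{TT_1+PP_1+\cos\alpha\,(TP_1+PT_1)\right\}~.
\end{align}
We claim that the wrong sign of $X$ is excluded if (\ref{cond1}) holds and
\begin{equation}
\Imag\left([\psi_0,\psi_P]\,[\psi_0,\psi_1]^*\right)\neq0~.
\label{cond2}
\end{equation}

Suppose that other amplitudes $\psi'$ of the form (\ref{equal}), with a weak
phase $\alpha'$, give the same $W,D,Y$ and the opposite $X$. Then
$\psi'=e^{i\chi}\psi^c$, where $\psi^c=(A^*,-\bar A^*)^T$ and $\chi(k,z)$ is
real. As $\psi_0\neq0$, the phase has an expansion
$\chi=\chi_0+k(b_1+b_2z)+{\cal O}(k^2)$. Let $b_3$ be its $k^2z$
coefficient. The absence of a $k^2z$ term in $\psi'$ requires
\begin{equation}
ib_1\psi_P^c+ib_2\psi_1^c+(ib_3-b_1b_2)\psi_0^c=0~.
\end{equation}
Taking the determinant with $\psi_0^c$ gives
$b_1[\psi_0,\psi_P]+b_2[\psi_0,\psi_1]=0$. Since $b_1$ and $b_2$ are real,
(\ref{cond2}) forces $b_1=b_2=0$. Now (\ref{closed}) implies
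$e^{2i\alpha'}=-e^{-2i\alpha}$, so that
\begin{equation}
\Pi'(\alpha')=-e^{i\chi_0}\,\Pi(\alpha)^*+{\cal O}(k^2)~.
\end{equation}
The $S$ wave on the right is a nonzero multiple of $1-iK_0k$. That on the
left has $I=0$ and must be a multiple of $1+iK_0k$. This is a contradiction,
and only the sign of $K_0$ was needed to reach it.

The mode $\eta\pi^+\pi^-$ therefore determines $\alpha$ modulo $\pi$ under
the conditions (\ref{cond1}) and (\ref{cond2}). Both hold for generic
sources, as is seen by varying the slope of $T_0$ and the value of $T_1$.
They do require strong phases: if the sources are all relatively real, then
$U=V=0$ and (\ref{sumrule}) reads $0=0$.

The sum rule can be applied without differentiating the data, and it is
stable against small errors. Take a window $0\le k\le\Lambda$ in which $X$
does not vanish. Suppose that $\av W,\av X,\av Y$ are analytic and bounded in
an ellipse with foci $\pm\Lambda$ whose semiaxes add up to $\rho\Lambda$,
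with $\rho>1$. Define the moments
\begin{equation}
m_n[F]=\frac1{\Lambda I_n}\int_0^1\!du\;u\,L_{2n+1}(u)\,F(\Lambda u)~,\qquad
I_n=\int_0^1\!du\;u^2L_{2n+1}(u)~.
\end{equation}
Here $|I_n|=\Gamma(n-\frac12)/[4\sqrt\pi\,\Gamma(n+3)]$, which falls as
$n^{-7/2}$, while $\int_0^1|L_{2n+1}|\,du\le(4n+3)^{-1/2}$. The moments have
three properties:
\begin{itemize}
\item An error bounded by $\epsilon$ in $F$ changes $m_n$ by
${\cal O}(n^3\epsilon)$. This follows from the two estimates just quoted.
\item If $F$ is even, then $m_n={\cal O}(n^3\rho^{-2n})$. Indeed, $m_n$
vanishes on even polynomials of degree less than $2n$, and by Bernstein's
approximation theorem these approximate $F$ to ${\cal O}(\rho^{-2n})$.
\item $m_n[F]$ tends to the coefficient of $k$ in $F$. We have $m_n[k]=1$.
The remaining odd terms lead to $u^3|u|$ times an even analytic function on
$[-1,1]$, which has a bounded fourth derivative. Using Legendre's equation
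twice and integrating by parts bounds the integral by ${\cal O}(n^{-9/2})$,
and hence its contribution to $m_n$ by ${\cal O}(1/n)$.
\end{itemize}
Now let $W,D,Y$ be known to an accuracy $\epsilon$, so that $X$ is known to
${\cal O}(\epsilon)$, and choose $n\simeq\ln(1/\epsilon)/(2\ln\rho)$. As
$\epsilon\to0$, the function $m_n[\av{|\Pi(\phi)|^2}]$ and its $\phi$
derivative tend to those of (\ref{G1}), whose slope at $\phi=\alpha$ is
$8\xi V\sin\alpha$. Its value at $\phi=\alpha$ is ${\cal O}(n^3\epsilon)$.
For $V\sin\alpha\neq0$ it therefore has a root within
\begin{equation}
|\delta\alpha|={\cal O}\left(\epsilon\ln^3(1/\epsilon)\right)
\label{stable}
\end{equation}
of the true phase.

The sum rule survives the pion mass difference. By (\ref{unit}), an even wave
of $\Pi(\alpha)$ is an analytic function of $s$ times the first component of
\begin{equation}
Q^l(1-iK_lQ^{2l+1})^{-1}\,(1,\,1/\sqrt2)^T~.
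\end{equation}
Both $K_l$ and the vector are real. The reversal $(k,k_n)\to(-k,-k_n)$
therefore conjugates this factor and preserves its modulus. The odd waves
preserve their modulus as before. So (\ref{sumrule}) remains exact if
``odd'' refers to this joint reversal, even when $K_l$ violates isospin.

The odd part is unambiguous. Each observable has the form
$c_1+c_2k+c_3k_n+c_4kk_n$ with $c_i$ meromorphic in $s$, and the four terms
are distinguished by continuation around the two thresholds. Using
(\ref{Fc}), one finds that (\ref{odd}) and Table~\ref{tab} hold with
\begin{equation}
\sigma=\frac{3k_nK_{cn}}{\sqrt2\,|J|^2}~.
\label{sigma}
\end{equation}
Two generic values of $s$ then take the place of the two orders in
(\ref{closed}). The argument for the sign of $X$ and the estimate
(\ref{stable}), however, have been derived only for equal masses.

\section{The time dependent ``cusp'' analysis of $\eta\pi^0\pi^0$}

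In $B^0(t)\to\eta\pi^0\pi^0$ the $\pi^+\pi^-$ threshold lies inside the
Dalitz plot, so that both of its sides can be observed. We keep the physical
pion masses throughout this section, and no strong phases will be required.

Above the $\pi^+\pi^-$ threshold $k$ is real, and below it $k=i|k|$. The
momentum $k_n=\kappa+{\cal O}(k^2)$ is regular there. Only the $S$ wave has a
term linear in $k$, so
\begin{equation}
A=M(z)+ik\,c+{\cal O}(k^2)~,\qquad
\bar A=\bar M(z)+ik\,\bar c+{\cal O}(k^2)~,
\label{cusp}
\end{equation}
with $c$ and $\bar c$ independent of $z$. Put $J_0=1-i\kappa K_{nn}$.
Evaluating (\ref{Fn}) and its derivative at $k=0$ gives
\begin{equation}
\av M=\frac{\sqrt2\,g^n}{J_0}~,\qquad
c=\frac{\sqrt2K_{cn}}{J_0}\,g^c+\frac{i\kappa K_{cn}^2}{J_0}\,\av M~.
\end{equation}
By (\ref{Fc}), $c$ is proportional to the $\eta\pi^+\pi^-$ amplitude at
threshold, in agreement with \cite{cabibbo,cgkr}. We assume that $c$,
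$\bar c$ and, at generic $z$, $M$ and $\bar M$ are nonzero. Since
$g^c=\sqrt2g^n+3g_2$, we have
\begin{equation}
c-\tau\av M=\frac{3\sqrt2K_{cn}}{J_0}\;e^{-i\alpha}T_2~,\qquad
\tau\equiv\sqrt2K_{cn}+\frac{i\kappa K_{cn}^2}{J_0}~,
\label{tree}
\end{equation}
and the same relation for the barred quantities with $\alpha\to-\alpha$. The
constant $\tau\simeq2\xi/3$ is known from $\pi\pi$ scattering. The left hand
side of (\ref{tree}) is thus free of penguins.

Its ingredients can all be measured. Define $r(z)=c/M(z)$ and
$\bar r(z)=\bar c/\bar M(z)$. Then, up to ${\cal O}(k^2)$,
\begin{equation}
|A|^2=|M|^2\times
\begin{cases}
1-2k\,\Imag r & \text{above threshold}~,\\
1-2|k|\,\Real r & \text{below threshold}~,
\end{cases}
\end{equation}
and likewise for $|\bar A|^2$. The two sides of the cusp in $W\pm D$ give the
complex numbers $r$ and $\bar r$ with no ambiguity. Dividing the barred
version of (\ref{tree}) by (\ref{tree}), and using
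$\bar c/c=(\bar M/M)(\bar r/r)$, we obtain
\begin{equation}
e^{2i\alpha}=\frac{X+iY}{W+D}\;\frac{\bar r}{r}\;
\frac{1-\tau\av{1/\bar r}}{1-\tau\av{1/r}}~.
\label{neutral}
\end{equation}
The first two factors are evaluated at $k=0$ and at any one value of $z$.

The cusp in the $\sin(\Delta mt)$ term supplies the sign of $X$. Let $y_+$ be
the coefficient of $k$ in $Y$ above threshold, and $y_-$ that of $|k|$ below
it. From (\ref{cusp}),
\begin{equation}
y_+=\Real\left[(X+iY)(\bar r-r^*)\right]~,\qquad
y_-=-\Imag\left[(X+iY)(\bar r+r^*)\right]~,
\end{equation}
which combine into
\begin{equation}
X\,(\bar r-r)=y_+-iy_--iY(\bar r+r)~.
\label{signX}
\end{equation}
This fixes $X$ wherever $\bar r\neq r$. Such values of $z$ exist if
$T_2P\sin\alpha\neq0$, because (\ref{tree}) and (\ref{iso}) imply
\begin{equation}
\av{1/\bar r}-\av{1/r}
=-\frac{6\sqrt2\,iK_{cn}}{J_0^2\,c\,\bar c}\;T_2P\sin\alpha~.
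\end{equation}

Eqs.~(\ref{neutral}) and (\ref{signX}) therefore determine $\alpha$ modulo
$\pi$ from $\eta\pi^0\pi^0$ alone whenever $T_2P\sin\alpha\neq0$. The unit
modulus of the right hand side of (\ref{neutral}) provides a check. If $P=0$,
Eq.~(\ref{neutral}) still holds, but (\ref{signX}) no longer gives the sign
of $X$. If $T_2$ vanishes identically, the $S$ wave can be reparametrized as
in (\ref{reparam}) and carries no information on $\alpha$.

\section{Discussions and conclusions}

Electroweak penguins can be included as in $B\to\pi\pi$. If the small
operators $Q_{7,8}$ are neglected, the $\Delta I=3/2$ part of the
electroweak penguin Hamiltonian is proportional to that of the tree
Hamiltonian \cite{ewp}. For any final state, then,
\begin{equation}
g_2=(e^{-i\alpha}+\zeta)\,T_2~,\qquad
\zeta=\frac32\,\frac{C_9+C_{10}}{C_1+C_2}
\left|\frac{V_{tb}V_{td}}{V_{ub}V_{ud}}\right|\simeq-0.03~.
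\end{equation}
The other sources can be rewritten by means of (\ref{reparam}). All our
results thus hold with $\alpha$ replaced by $\arg(e^{i\alpha}+\zeta)$, a
known shift of less than $2^\circ$.

Any other isospin violation in the $S$ wave sources matters only through a
penguin term $P_2$ in $g_2$. To first order in $P_2$, Eq.~(\ref{odd}) adds
$8\xi\sin^2\!\alpha\,\Imag(P_2P^*)$ to (\ref{G1}) at $\phi=\alpha$. The
resulting shifts in the root of (\ref{G1}) and in the phase of
(\ref{neutral}) are, respectively,
\begin{equation}
\delta\alpha=-\sin\alpha\,\frac{\Imag(P_2P^*)}{\Imag(T_2P^*)}~,\qquad
\delta\alpha=-\sin\alpha\,\Real\frac{P_2}{T_2}~.
\end{equation}
The second has the same form as in the usual isospin analysis \cite{gz}. The
first vanishes if $P_2/P$ is real. We have not calculated $P_2$. It receives
contributions from $\pi^0$--$\eta$ mixing, and from the different angular
ranges of the two channels, whose natural size is
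$\kappa^2/m_\pi^2\simeq6\%$. A fit to data would also need radiative
corrections of the kind known for $K\to3\pi$ \cite{rad}.

The assumption of analyticity deserves a comment. At $k=0$ the $\eta\pi$
mass is $3.75$~GeV, only about $16$~MeV above the $D\bar D$ threshold. The
chain $B\to D\bar D\pi\to\eta\pi\pi$ therefore produces a crossed channel
singularity in $\eta\pi^+\pi^-$ already at $k\simeq1$~MeV. This does not
affect the expansion at $k=0$. In a window of practical size, however, it
must either be modeled or be small enough to count as part of $\epsilon$ in
(\ref{stable}). The $\eta\pi^0\pi^0$ analysis uses only the leading
singularity at each $z$, so there this chain enters only through $P_2$.

The main limitation is statistics. Suppose that $N$ events, distributed
nearly as $k^2dk$ in the window $k\le\Lambda$, are fitted with a factor
$1+\lambda_1u+\lambda_2u^2$ and a free normalization, where $u=k/\Lambda$.
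With the weight $3u^2$ on $[0,1]$, the squared distance of $u$ from the span
of $1$ and $u^2$ is $1/960$. The error on $\lambda_1$ is hence about
$31/\sqrt N$. The natural size of $\lambda_1$ is $2\xi\Lambda\simeq0.5$ for
$\Lambda=m_\pi$, and less if $T_2$ is suppressed. Measuring it to 10\% then
takes at least a few times $10^5$ tagged events near threshold. With a
branching fraction of $10^{-5}$, Belle~II would produce only about that many
decays over the whole Dalitz plot. The methods given here will thus not
compete in precision with $B\to\rho\rho$ at present facilities. A dispersive
parametrization of the whole elastic region, as in \cite{heuser}, would use
many more events at the cost of some model dependence. Our results show that
the sensitivity of such a fit to $\alpha$ would not be a mere artifact of
truncating the sources.

The derivations apply unchanged with $\eta'$ in place of $\eta$. They also
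extend to $B_s\to K_S\pi^+\pi^-$, where a $\Delta I=1/2$ penguin again
cannot produce a pion pair with $I=2$. The even waves are now $CP$-even, so
we take $\bar A=(q/p)A(\bar B_s\to f)$. Apart from the electroweak penguin
shift and $CP$ violation in kaon mixing, we then have
$\bar g_2=e^{2i(\beta_s-\gamma)}g_2$. Eqs.~(\ref{sumrule}) and
(\ref{closed}) follow with $\alpha\to\beta_s-\gamma$. In this mode $X$
multiplies $\sinh(\Delta\Gamma_st/2)$ in the rate and is measured with its
sign, so the sum rule is linear in the angle integrated data. The
$\Delta I=3/2$ amplitude of $B_s\to K\pi\pi$ was proposed for measuring
$\gamma$ in \cite{cps}, where it is obtained from the
$K^\mp\pi^\pm\pi^0$ Dalitz plots. Here one final state with only charged
tracks suffices.

To conclude, isospin and $\pi\pi$ unitarity determine $\alpha$ for arbitrary
QCD penguins through
(i) the threshold sum rule (\ref{sumrule}) in $B^0(t)\to\eta\pi^+\pi^-$,
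and (ii) the cusp formula (\ref{neutral}) in $B^0(t)\to\eta\pi^0\pi^0$.
The two single mode determinations proposed in \cite{dk} are therefore
possible in principle without neglecting the penguins, although the
information comes from the $\pi\pi$ threshold and not from the $a_0$ bands.
The five modes and the factorization assumption of \cite{ls} are not needed,
and under the conditions stated above the only ambiguity left is
$\alpha\to\alpha+\pi$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|ccc|}
\hline
Observable & Time dependence & Odd part divided by $4\sigma$\\
\hline
$\av W$ & $1$ & $U+V\cos\alpha$\\
$\av D$ & $\cos(\Delta mt)$ & $-\Real(T_2P^*)\sin\alpha$\\
$\av Y$ & $\sin(\Delta mt)$ & $U\sin2\alpha+V\sin\alpha$\\
$\av X$ & (from $X^2=W^2-D^2-Y^2$) & $U\cos2\alpha+V\cos\alpha$\\
\hline
\end{tabular}
\end{center}
\caption{The $S$ wave contributions to the odd parts of the angle averaged
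observables in $B^0(t)\to\eta\pi^+\pi^-$, to all orders in the penguin
amplitude. Here $U=\Imag(T_2T_0^*)$ and $V=\Imag(T_2P^*)$. The factor
$\sigma$ is given by (\ref{odd}) for equal pion masses and by (\ref{sigma})
for the physical ones.
\label{tab}}
\end{table}

\end{document}
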